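# Lipschitz and C¹ regularity beyond the square-Dini condition: necessary and sufficient criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya and McOwen proved that solutions of $\operatorname{div}(A\nabla u)=0$ satisfy a Lipschitz estimate if $A$ is square-Dini continuous and an associated linear ODE is uniformly stable. We remove the square-Dini restriction and prove the converse. For each $k\ge0$ we give an explicit ODE whose matrix is a polynomial of degree at most $k$ in the oscillation of $A$. If the $(k+1)$-st power of the mean oscillation is Dini integrable, uniform stability of this ODE is equivalent to the Lipschitz estimate. The exponent $k+1$ is optimal. The full series characterizes Lipschitz continuity, differentiability and $C^1$ regularity for all continuous coefficients. The criteria hold for nonsymmetric systems.

## 1. Known results and what is new

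We study weak solutions of
$$\operatorname{div}(A(x)\nabla u)=0\tag{1.1}$$
in open subsets of $\mathbb R^n$, $n\ge2$. Continuity of $A$ does not imply that $u$ is Lipschitz (Jin, Maz'ya and Van Schaftingen [JMV]). The best positive results known to me are the following.

* Dong and Kim [DK] proved that $u\in C^1$ if $A$ has Dini mean oscillation. See also Li [Li].

* Maz'ya and McOwen [MM1] treat symmetric scalar equations with $|A(x)-I|\le\omega(|x|)$ and $\int_0^1\omega^2\,dr/r<\infty$. With $d\theta$ the normalized surface measure, put
$$P(r)=\int_{S^{n-1}}(I-n\theta\theta^T)A(r\theta)\,d\theta .\tag{1.2}$$
(We read their outer product $A\theta\otimes\theta$ as $\theta(A\theta)^T$.) If $r\xi'=P(r)\xi$ is uniformly stable as $r\to0$, then for small $s$
$$|u(x)-u(0)|\le \frac{C|x|}{s}\Big(\frac1{|B_s|}\int_{B_s}u^2\Big)^{1/2},\qquad |x|<s/2 .\tag{1.3}$$
If all solutions of the ODE also converge, $u$ is differentiable at $0$. The sequel [MM3] bounds the growth of $\nabla u$ without stability, still under the square-Dini condition.

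* Theorem 2 of [MM2] adds the assumption $|\nabla A|\le c/|x|$ and obtains a gradient bound near $0$. That paper also studies the Gilbarg–Serrin coefficients $I+g(|x|)\theta\theta^T$, where $\theta=x/|x|$.

Related work includes the boundary asymptotics of Kozlov and Maz'ya [KM] and Kozlov [K] for coefficients of small oscillation, the conformality criterion of Gutlyanskiĭ and Martio [GM], and Nguyen's BMO estimates for $\nabla u$ [N].

This paper adds the following.

1. The square-Dini condition is replaced by Dini integrability of an arbitrary power of the mean oscillation, and the criterion becomes necessary and sufficient (Theorems 1 and 2, Corollary 4). For example, $\omega(r)=|\log r|^{-\gamma}$ is allowed for every $\gamma>0$, whereas the general theorems of [MM1–3] need $\gamma>1/2$.
2. For continuous coefficients there is an exact criterion with no condition on the modulus (Theorem 3).
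3. Each exponent is optimal. In particular, the square-Dini condition cannot be weakened if one keeps the matrix (1.2) (Theorem 5).
4. The integral tests of [MM2] for Gilbarg–Serrin equations extend to bounded measurable $g$ (Theorem 6).

We also correct one assertion. Theorem 2 of [MM2] states that its hypotheses imply $u\in C^1$. Section 8 gives a counterexample, and Corollary 4 gives the exact additional condition.

Several ideas are borrowed. Reduction to a finite-dimensional ODE is the theme of [KM, K, MM1]. Lemma 3.3 is a weighted form of Campanato's comparison argument. Replacing affine functions by entire solutions of nearly linear growth comes from homogenization [AL]. The iterated singular integrals are modelled on the Neumann series for the Beltrami equation.

## 2. Statements

### Notation

Let $V=\mathbb R^{m\times n}$ and $0<\lambda\le1\le\Lambda$. Let $\mathcal E$ be the set of linear maps $M:V\to V$ with $M\xi\cdot\xi\ge\lambda|\xi|^2$ and $|M\xi|\le\Lambda|\xi|$. Throughout, $A:\mathbb R^n\to\mathcal E$ is measurable. Coefficients given on a subset are extended by $I$. Solutions are $\mathbb R^m$-valued $H^1$ weak solutions.

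Write $(F)_r$ for the mean of $F$ over $B_r$, and put
$$N(F,r)=(|F|^2)_r^{1/2},\qquad o_p(F,r)=\big(|F-(F)_r|^p\big)_r^{1/p}.$$
For $r\le s$, let $\kappa(r,s)$ be the least constant such that
$$N(\nabla u,r)\le\kappa(r,s)\,N(\nabla u,s)\quad\text{for all solutions $u$ in }B_s .$$
We call $u$ *Lipschitz at $0$* if $N(\nabla u,r)$ is bounded as $r\to0$. We call it *differentiable at $0$ with gradient $\xi$* if $N(\nabla u-\xi,r)\to0$.

For $m=1$ and $o_1(A,r)\to0$, these are the usual notions. Indeed, the De Giorgi–Nash–Moser, Poincaré and Caccioppoli inequalities give
$$c\sup_{B_{r/2}}|u-u(0)|\le rN(\nabla u,r)\le C\sup_{B_{2r}}|u-u(0)| .$$
They also show that (1.3) is equivalent to $\sup_{r\le s\le 1}\kappa(r,s)<\infty$. If $N(\nabla u-\xi,r)\to0$, the functions $(u(ry)-u(0))/r$ are uniformly Hölder on $B_1$, so they converge uniformly to $\xi\cdot y$. The converse follows from Caccioppoli's inequality for $v=u-u(0)-\xi\cdot x$, which solves $\operatorname{div}(A\nabla v+(A-(A)_{2r})\xi)=0$.

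### The ODE of order $k$

Fix a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. Put $\psi=-\operatorname{div}(y\varphi)$ and $\langle F\rangle_r=\int F(ry)\varphi(y)\,dy$. Then
$$r\partial_r\langle F\rangle_r=\int F(ry)\psi(y)\,dy,\qquad \int\psi=0 .\tag{2.1}$$
Let $d\mu=\max(1,|y|)^{-n-1}dy$, a finite measure. **From now on $\|\cdot\|_p$ is the norm of $L^p(\mu)$.**

For a constant $\bar A\in\mathcal E$ and $f\in L^2(\mathbb R^n;V)$, let $Tf$ be the unique gradient field in $L^2(\mathbb R^n)$ with $\operatorname{div}(\bar A\,Tf+f)=0$. For $\bar A=I$ this is $-\nabla\Delta^{-1}\operatorname{div}f$. Put
$$Sf=S_{\bar A}f=Tf-\langle Tf\rangle_1 .$$
By Lemma 3.2, $S$ extends boundedly to $L^p(\mu)$ for $1<p<\infty$. For bounded $b:\mathbb R^n\to\operatorname{End}V$, define $M_j(b)\in\operatorname{End}V$ by
$$M_j(b)\xi=\int\psi\,(Sb)^j\xi\,dy,\qquad j\ge1,\tag{2.2}$$
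where $Sb$ is the operator $f\mapsto S(bf)$.

Choose a measurable reference function $\bar A:(0,1]\to\mathcal E$, for instance $\bar A(r)=(A)_r$ or a constant. Define
$$b_r(y)=A(ry)-\bar A(r),\qquad R_k(r)=\sum_{j=1}^kM_j(b_r),\qquad R_0=0,$$
using $S=S_{\bar A(r)}$. Let $\Psi_k(r,s)$ be the propagator of
$$r\,\xi'(r)=R_k(r)\,\xi(r),\tag{2.3}$$
so that $\xi(r)=\Psi_k(r,s)\xi(s)$. The system is *uniformly stable* if $\sup_{0<r\le s\le1}|\Psi_k(r,s)|<\infty$. Only constant-coefficient singular integrals enter its definition.

### Results

**Theorem 1 (at a point).** Let $k\ge0$ be an integer and assume
$$\int_0^1\big(|A-\bar A(r)|^{k+1}\big)_r\,\frac{dr}r<\infty .\tag{2.4}$$

(a) For every continuous $h:(0,1]\to(0,\infty)$,
$$\sup_{0<r\le s\le1}\frac{h(s)}{h(r)}\,\kappa(r,s)<\infty\iff\sup_{0<r\le s\le1}\frac{h(s)}{h(r)}\,|\Psi_k(r,s)|<\infty .$$
In particular, the scale-invariant Lipschitz estimate $\sup\kappa<\infty$ holds if and only if (2.3) is uniformly stable.

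(b) Suppose (2.3) is uniformly stable. Then all solutions near $0$ are differentiable at $0$ if and only if $\Psi_k(r,1)$ converges as $r\to0$. They all have gradient zero at $0$ if and only if $\Psi_k(r,1)\to0$.

For $m=k=1$ and $\bar A=I$, one may replace $R_1$ by $P$ (Section 6), and (2.4) becomes $\int_{B_1}|A-I|^2|x|^{-n}dx<\infty$. So this case already gives the criteria of [MM1] under a weaker hypothesis, together with their converses.

A superscript $x$ will mean that $x$ is used as the origin.

**Theorem 2 (on an open set).** Let $\Omega$ be open, use the references $\bar A^x(r)=(A)^x_r$, and assume
$$\lim_{\delta\to0}\ \sup_{x\in\Omega}\int_0^\delta o^x_{k+1}(A,r)^{k+1}\,\frac{dr}r=0 .$$
The following are equivalent.

(i) For each compact $E\subset\Omega$ there are $K,s_0>0$ such that $\|\nabla u\|_{L^\infty(B_{s/2}(x))}\le KN^x(\nabla u,s)$ for all $x\in E$, all $s\le s_0$ and all solutions in $B_s(x)$.

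(ii) For each compact $E\subset\Omega$, $\ \sup_{x\in E}\sup_{0<r\le s\le1}|\Psi_k^x(r,s)|<\infty$.

When they hold, all solutions in open subsets of $\Omega$ are $C^1$ if and only if $\Psi_k^x(r,1)$ converges as $r\to0$, locally uniformly in $x\in\Omega$.

Since $\Psi_0=I$, the case $k=0$ contains the Dong–Kim $C^1$ theorem for (1.1).

Theorems 1 and 2 characterize scale-invariant estimates. The next theorem characterizes the qualitative properties themselves.

**Theorem 3 (all continuous coefficients).** There is $\varepsilon_1=\varepsilon_1(n,m,\lambda,\Lambda,\varphi)>0$ with the following property. Let $A$ be continuous at $0$, and choose $\rho$ with $|A-A(0)|\le\varepsilon_1$ on $B_\rho$. With $S=S_{A(0)}$, the series
$$R_\infty(r)=\sum_{j\ge1}M_j\big((A(r\,\cdot)-A(0))\,1_{B_{\rho/r}}\big)$$
converges geometrically. Let $\Psi_\infty$ be the propagator of $r\xi'=R_\infty\xi$.

(a) $C^{-1}|\Psi_\infty(r,s)|\le\kappa(r,s)\le C|\Psi_\infty(r,s)|$ for $0<r\le s\le\rho$.

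(b) All solutions near $0$ are Lipschitz at $0$ if and only if $\Psi_\infty(r,\rho)$ is bounded as $r\to0$. They are all differentiable at $0$ if and only if it converges.

(c) Let $A$ be uniformly continuous, and use the same $\rho$ at every point. All solutions in open subsets of an open set $\Omega$ are locally Lipschitz if and only if $\Psi^x_\infty(r,\rho)$ is bounded for $r\le\rho$, locally uniformly in $x\in\Omega$. They are all $C^1$ if and only if it converges locally uniformly as $r\to0$.

Here is the improved form of Theorem 2 of [MM2].

**Corollary 4.** Assume (2.4) for some $k$. Let $A$ be locally Lipschitz in $B_1\setminus\{0\}$, with $|\nabla A|\le c/|x|$. Then (2.3) is uniformly stable if and only if there is $K$ such that
$$\|\nabla u\|_{L^\infty(B_{s/2})}\le Ks^{-1}N(u,s)\quad\text{for all $s\le1$ and all solutions in }B_s .$$
In that case all solutions are $C^1$ near $0$ if and only if $\Psi_k(r,1)$ converges as $r\to0$.

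**Theorem 5 (optimality).** Let $m=1$, $n\ge2$ and $k\ge1$. Let $\omega:(0,1]\to(0,1]$ be nondecreasing, with $\omega(0+)=0$ and $\int_0^1\omega^{k+1}dr/r=\infty$. Then there is a symmetric uniformly elliptic $A$, smooth in $B_1\setminus\{0\}$, with the following properties:

* $|A(x)-I|\le\omega(|x|)$ and $|\nabla A(x)|\le C/|x|$ there;
* with $\bar A=I$, the system (2.3) is uniformly stable and $\Psi_k(r,1)$ converges;
* some solution is not Lipschitz at $0$.

For $k=1$, the second property also holds for $r\xi'=P\xi$.

**Theorem 6 (Gilbarg–Serrin equations).** Let $m=1$ and $A=I+g(|x|)\theta\theta^T$ in $B_1$, where $g$ is measurable and $\lambda\le1+g\le\Lambda$. Put $J(r)=\int_r^1g\,d\sigma/\sigma$.

(a) If $\int_r^1\log(1+g)\,d\sigma/\sigma$ is bounded above, all solutions in $B_1$ are locally Lipschitz. This holds whenever $\sup J<\infty$. If that integral tends to $-\infty$, then $\|\nabla u\|_{L^\infty(B_r)}\to0$. This holds whenever $\sup J<\infty$ and $\int_0^1g^2d\sigma/\sigma=\infty$.

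(b) If $\int_r^1\frac g{1+g}\frac{d\sigma}\sigma$ is not bounded above, some solution is not Lipschitz at $0$.

(c) Suppose $\int_0^1g^2d\sigma/\sigma<\infty$. Then all solutions are Lipschitz at $0$ if and only if $\sup J<\infty$. They are all differentiable at $0$ if and only if $J(r)$ has a limit in $[-\infty,\infty)$ as $r\to0$.

## 3. Three weighted estimates

In Sections 3 and 4, constants depend only on $n,m,\lambda,\Lambda,\varphi$ and the exponents involved. We use Calderón–Zygmund theory [St] and two standard facts from [G].

* (Meyers) There is $q>2$ such that $(|\nabla v|^q)_{r/2}^{1/q}\le CN(\nabla v,r)$ for every solution $v$ in $B_r$.
* If $z$ solves a constant-coefficient system from $\mathcal E$ in $B_r$, then $o_2(\nabla z,\tau r)\le C\tau\,o_2(\nabla z,r)$ for $0<\tau\le1$.

**Lemma 3.1.** For $1\le p<\infty$ and $F\in L^p_{\rm loc}$,
$$\|F\|_p^p=(n+1)|B_1|\int_1^\infty(|F|^p)_s\frac{ds}{s^2},\qquad\|F-(F)_1\|_p^p\le C\int_1^\infty o_p(F,s)^p\frac{ds}{s^2}.$$

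*Proof.* The identity is Fubini's theorem. If $\sigma/4\le a,a'\le\sigma$, then $|(F)_a-(F)_{a'}|\le Co_p(F,\sigma)$. Summing over dyadic radii gives, for $s\ge1$,
$$|(F)_s-(F)_1|\le C\int_1^{4s}o_p(F,\sigma)\frac{d\sigma}\sigma .$$
By Hardy's inequality, the norm of the right side in $L^p((1,\infty),s^{-2}ds)$ is at most $C$ times that of $o_p(F,\cdot)$. Now apply the identity to $F-(F)_1$. ∎

**Lemma 3.2.** For $1<p<\infty$, $S$ extends to a bounded operator on $L^p(\mu)$. For $f\in L^p(\mu)$, the field $Sf$ is a gradient, and
$$\operatorname{div}(\bar A\,Sf+f)=0,\qquad\langle Sf\rangle_1=0,\qquad\Big|\int\psi\,Sf\Big|\le C\|f\|_1 .\tag{3.1}$$
Moreover, if $\|b\|_\infty,\|b'\|_\infty\le\beta$, then
$$|M_j(b)|\le C(j)\,\|b\|_j^j,\qquad|M_j(b)-M_j(b')|\le C_1^j\beta^{j-1}\|b-b'\|_4 ,\tag{3.2}$$
where $C_1$ is independent of $j$. We take $C_1\ge\max(1,\|S\|_{L^2(\mu)\to L^2(\mu)})$ for all $\bar A\in\mathcal E$.

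*Proof.* The operator $T$ is a Fourier multiplier, homogeneous of degree zero and smooth away from the origin, uniformly for $\bar A\in\mathcal E$. So it is bounded on $L^p(\mathbb R^n)$, and its kernel satisfies $|\mathcal K(y)|\le C|y|^{-n}$ and $|\nabla\mathcal K(y)|\le C|y|^{-n-1}$ for $y\neq0$. Moving $T$ onto the test function and using $\int\psi=0$, we get
$$\Big|\int\varphi\,Tf\Big|\le C\int\frac{|f|\,dy}{(1+|y|)^{n}},\qquad\Big|\int\psi\,Tf\Big|\le C\int\frac{|f|\,dy}{(1+|y|)^{n+1}} .\tag{3.3}$$

Let $f$ be bounded with compact support. Put $D_0=B_1$, $D_j=B_{2^j}\setminus B_{2^{j-1}}$ and $a_j(f)=(2^{-jn}\int_{D_j}|f|^p)^{1/p}$. Then $\|f\|_p^p$ is comparable to $\sum_j2^{-j}a_j(f)^p$. We claim that
$$a_i\big(S(f1_{D_j})\big)\le C\min(1,2^{i-j})\,a_j(f).$$
For $j\le i+1$, this follows from the $L^p(\mathbb R^n)$ bound and the first inequality in (3.3). For $j\ge i+2$, it follows from
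$$|\mathcal K(y-z)-\mathcal K(y'-z)|\le C2^i2^{-j(n+1)}\qquad(y\in D_i,\ y'\in B_1,\ z\in D_j).$$
The sequence $2^{l/p}\min(1,2^{-l})$, $l\in\mathbb Z$, is summable because $1<p<\infty$. Young's inequality therefore gives $\|Sf\|_p\le C\|f\|_p$. The gradient property and (3.1) extend by density, using (3.3).

For the first bound in (3.2), Hölder's inequality gives inductively $\|(Sb)^i\xi\|_{j/i}\le C\|b\|_j^i|\xi|$ for $1\le i<j$. Hence $\|b(Sb)^{j-1}\xi\|_1\le C\|b\|_j^j|\xi|$, and (3.1) applies.

For the second, write
$$(Sb)^j-(Sb')^j=\sum_{i=0}^{j-1}(Sb)^i\,S(b-b')\,(Sb')^{j-1-i}.$$
Estimate the factors to the right of $b-b'$ in $L^4(\mu)$, and those to its left in $L^2(\mu)$. ∎

The same proof, applied to a difference of multipliers, shows that $S_{\bar A}$ depends continuously on $\bar A$. Thus $R_k$ is bounded and measurable.

Call $A$ *flat* if $\sup_{r>0}o_1(A,r)\le\varepsilon_0$. This condition involves only balls centred at $0$, and it is invariant under dilations.

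**Lemma 3.3.** If $\varepsilon_0>0$ is small enough, the following holds. Let $A$ be flat, let $w\in H^1_{\rm loc}(\mathbb R^n)$, and let $\nabla w,f\in L^2(\mu)$. If $\operatorname{div}(A\nabla w+f)=0$ in $\mathbb R^n$ and $\langle\nabla w\rangle_1=0$, then
$$\|\nabla w\|_2\le C\|f\|_2 .$$

*Proof.* Fix $r>0$. Let $v\in w+H_0^1(B_r)$ solve (1.1). The energy estimate gives $N(\nabla w-\nabla v,r)\le CN(f,r)$.

Let $z\in v+H^1_0(B_{r/2})$ solve $\operatorname{div}((A)_r\nabla z)=0$, and put $\sigma=\frac12-\frac1q$. The energy estimate, Hölder's inequality, Meyers' estimate and the boundedness of $A$ give
$$N(\nabla v-\nabla z,r/2)\le CN\big((A-(A)_r)\nabla v,r/2\big)\le C\varepsilon_0^\sigma N(\nabla v,r).$$
Put $e(r)=o_2(\nabla w,r)$. Comparing $w$ with $z$, we obtain for $\tau\le1/4$
$$e(\tau r)\le C_0\tau\,e(r)+C_\tau\big(\varepsilon_0^\sigma N(\nabla w,r)+N(f,r)\big).$$

Let $\|\cdot\|_*$ be the norm of $L^2((1,\infty),r^{-2}dr)$. Then $\|e\|_*<\infty$ by Lemma 3.1, and a change of variables gives $\|e\|_*\le\tau^{-1/2}\|e(\tau\,\cdot)\|_*$. Fix $\tau$ with $C_0\tau^{1/2}\le1/2$. Absorbing the first term and using Lemma 3.1 yields
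$$\|e\|_*\le C\big(\varepsilon_0^\sigma\|\nabla w\|_2+\|f\|_2\big).$$
Since $\langle\nabla w\rangle_1=0$, we have $|(\nabla w)_1|\le C\|\nabla w-(\nabla w)_1\|_2$. So Lemma 3.1 also gives $\|\nabla w\|_2\le C\|e\|_*$. For small $\varepsilon_0$ the result follows. ∎

Constant coefficients are flat. Hence, for $f\in L^2(\mu)$, the first two conditions in (3.1) determine $Sf$ uniquely among gradients in $L^2(\mu)$.

## 4. An exact ODE and its expansion

In this section $A$ is flat. Let $\mathcal H$ be the space of fields $F\in L^2(\mu)$ that are gradients of $H^1_{\rm loc}$ solutions of (1.1) on all of $\mathbb R^n$.

The next proposition is the central estimate. Its remainder has exactly the power $k+1$, although Lemma 3.3 is only an $L^2$ estimate. We achieve this by applying that lemma at the middle of the expansion.

**Proposition 4.1.** Let $F\in\mathcal H$ and $\xi(r)=\langle F\rangle_r$. Fix $r>0$ and any $\bar A\in\mathcal E$, and put $b=A(r\,\cdot)-\bar A$ and $S=S_{\bar A}$. Then for every $k\ge0$,
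$$\|F(r\,\cdot)-\xi(r)\|_2\le C\|b\|_2\,|\xi(r)|,\tag{4.1}$$
$$\Big|r\xi'(r)-\sum_{j=1}^kM_j(b)\xi(r)\Big|\le C(k)\,\|b\|_{k+1}^{k+1}\,|\xi(r)| .\tag{4.2}$$
If $\|b\|_\infty\le1/(2C_1)$, then
$$r\xi'(r)=\sum_{j\ge1}M_j(b)\xi(r).\tag{4.3}$$

*Proof.* By scaling take $r=1$, and write $\xi=\xi(1)$. Put
$$G_j=(Sb)^j\xi,\qquad W_{-1}=F,\qquad W_j=F-G_0-\dots-G_j .$$
For $j\ge0$, $W_j$ is a gradient in $L^2(\mu)$ with $\langle W_j\rangle_1=0$. By (2.1), the left side of (4.2) equals $|\int\psi W_k|$.

We have $\operatorname{div}(\bar AW_0+bF)=\operatorname{div}(AF)=0$. By uniqueness, $W_0=S(bF)$. Subtracting $G_1,G_2,\dots$ in turn gives
$$W_j=S(bW_{j-1}),\qquad j\ge0 .\tag{4.4}$$
If $\|b\|_\infty\le1/(2C_1)$, then $\|W_j\|_2\to0$, which proves (4.3).

Since $W_{j-1}=W_j+G_j$, (4.4) and (3.1) imply $\operatorname{div}(AW_j+bG_j)=0$. Lemma 3.3 gives
$$\|W_j\|_2\le C\|bG_j\|_2 .\tag{4.5}$$
The case $j=0$ is (4.1).

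Suppose $p=k+1=2l$ is even. Hölder's inequality and Lemma 3.2 give $\|G_j\|_{p/j}\le C\|b\|_p^j|\xi|$ for $0\le j<l$, where $p/0=\infty$. By (4.5),
$$\|W_{l-1}\|_2\le C\|b\|_p^l|\xi| .$$
Starting from this bound, (4.4) gives inductively
$$\|W_{j-1}\|_{p/j}\le C\|b\|_p^j|\xi|,\qquad l\le j\le p-1 .$$
All these exponents exceed $1$. One more application of Hölder's inequality gives $\|bW_{k-1}\|_1\le C\|b\|_p^p|\xi|$. Now (4.2) follows from (4.4) and the last inequality in (3.1).

If $k+1$ is odd, apply the even case with $k+1$ in place of $k$. Then use $|M_{k+1}(b)|\le C\|b\|_{k+1}^{k+1}$ and $\|b\|_{k+2}^{k+2}\le2\Lambda\|b\|_{k+1}^{k+1}$. ∎

Take $k=0$ and $\bar A=(A)_r$ in (4.2). By Lemma 3.1, $|r\xi'|\le C\varepsilon_0|\xi|$. We decrease $\varepsilon_0$, once and for all, so that $C\varepsilon_0\le1/4$. Together with (4.1), this gives for $F\in\mathcal H$
$$|r\partial_r\langle F\rangle_r|\le\tfrac14|\langle F\rangle_r|,\qquad C^{-1}|\langle F\rangle_r|\le N(F,r)\le C|\langle F\rangle_r| .\tag{4.6}$$

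**Proposition 4.2.** Let $A$ be flat and constant outside a ball.

(a) For each $r>0$, the map $F\mapsto\langle F\rangle_r$ is an isomorphism $\mathcal H\to V$.

(b) For every solution $u$ in $B_s$ there is $F\in\mathcal H$ such that
$$N(\nabla u-F,r)\le C(r/s)^{1/2}N(\nabla u,s),\qquad0<r\le s .\tag{4.7}$$
In particular, $|\langle F\rangle_s|\le CN(\nabla u,s)$.

*Proof.* (a) Injectivity follows from (4.1). Let $A_\infty$ be the value of $A$ near infinity. For $\xi\in V$, the Lax–Milgram theorem gives a gradient $G\in L^2(\mathbb R^n)$ with $\operatorname{div}(AG+(A-A_\infty)\xi)=0$. The map $\xi\mapsto\xi+G$ is a linear injection of $V$ into $\mathcal H$. So $\dim\mathcal H\ge\dim V$, which proves (a).

(b) Normalize so that $s=1$, $(u)_1=0$ and $N(\nabla u,1)=1$. Choose $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Put $\tilde u=\chi u$ and $D=B_1\setminus\overline{B_{1/2}}$.

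The function $\operatorname{div}(\chi A\nabla u)=(A\nabla u)\nabla\chi$ lies in $L^2(D)$ and has integral zero. Solving the Neumann problem for the Laplacian in $D$ gives $z$ with $\|\nabla z\|_{L^2(D)}\le C$ and $\operatorname{div}(1_D\nabla z)=\operatorname{div}(\chi A\nabla u)$ in $\mathbb R^n$. Put
$$f=\chi A\nabla u-1_D\nabla z-A\nabla\tilde u .$$
Then $\operatorname{div}(A\nabla\tilde u+f)=0$ in $\mathbb R^n$, $f$ vanishes outside $D$, and $\|f\|_{L^2(\mathbb R^n)}\le C$. A change of variables gives $\|f(r\,\cdot)\|_2\le Cr^{1/2}$.

Let $r_j=2^{-j}$, $j\ge0$. Choose $F_j\in\mathcal H$ with $\langle F_j\rangle_{r_j}=\langle\nabla\tilde u\rangle_{r_j}$. Lemma 3.3 at scale $r_j$ gives
$$N(\nabla\tilde u-F_j,r_j)\le Cr_j^{1/2}.$$
Hence $|\langle F_{j+1}-F_j\rangle_{r_{j+1}}|\le Cr_j^{1/2}$. By (4.6),
$$N(F_{j+1}-F_j,r_i)\le C(r_i/r_j)^{1/4}r_j^{1/2},\qquad i\le j .$$
Summing over $j\ge i$ shows that $F_j$ converges in the finite-dimensional space $\mathcal H$ to some $F$, with $N(F-F_i,r_i)\le Cr_i^{1/2}$. Thus $N(\nabla\tilde u-F,r)\le Cr^{1/2}$ for $r\le1$. This is (4.7) for $r\le1/2$. For $r>1/2$, use $N(\nabla u-\nabla\tilde u,1)\le C$. ∎

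By part (a), we can define matrices $R(r)$ and $\Phi(r,s)$ by
$$r\partial_r\langle F\rangle_r=R(r)\langle F\rangle_r,\qquad\langle F\rangle_r=\Phi(r,s)\langle F\rangle_s\qquad(F\in\mathcal H).$$
Then $\Phi$ is the propagator of $r\xi'=R\xi$, and $|R|\le1/4$.

## 5. Proofs of Theorems 1–3 and Corollary 4

Suppose $o_1(A,r)\to0$. A *localization of radius $\rho$* is a flat coefficient field that equals $A$ in $B_\rho$ and is constant outside $B_\rho$. One exists whenever $\sup_{r\le\rho}o_1(A,r)\le\varepsilon_0$: use the constant $(A)_\rho$. Below, $\mathcal H$, $R$ and $\Phi$ refer to a localization.

**Proposition 5.1.** Suppose $o_1(A,r)\to0$, and fix a localization of radius $\rho$.

(a) $C^{-1}|\Phi(r,s)|\le\kappa(r,s)\le C|\Phi(r,s)|$ for $r\le s\le\rho$.

(b) All solutions near $0$ are Lipschitz at $0$ if and only if $\Phi(r,\rho)$ is bounded as $r\to0$. They are all differentiable at $0$ if and only if it converges. They all have gradient zero at $0$ if and only if it tends to zero.

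(c) Suppose localizations of the same radius $\rho$ are given at all points of an open set $\Omega$. All solutions in open subsets of $\Omega$ are locally Lipschitz if and only if $\Phi^x(r,\rho)$ is bounded for $r\le\rho$, locally uniformly in $x$. They are all $C^1$ if and only if it converges locally uniformly as $r\to0$.

*Proof.* (a) The lower bound follows by testing with elements of $\mathcal H$ and using (4.6). By (4.6) and (4.7),
$$\kappa(r,s)\le C|\Phi(r,s)|+C(r/s)^{1/2}.$$
The last term can be dropped, since $|R|\le1/4$ implies $|\Phi(r,s)|\ge(r/s)^{1/4}$.

(b) By (4.7), each property holds for all solutions if and only if it holds for those with gradient in $\mathcal H$. Let $F\in\mathcal H$ and apply (4.1) with $\bar A=(A)_r$. By Lemma 3.1 and dominated convergence,
$$N(F-\langle F\rangle_r,r)=o(1)\,|\langle F\rangle_r|\qquad(r\to0).$$
Since $\langle F\rangle_r=\Phi(r,\rho)\langle F\rangle_\rho$ and $\langle F\rangle_\rho$ is arbitrary, the three equivalences follow.

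(c) Let $u$ be a solution in $B_s(x)$, $s\le\rho$. By (4.7) there is $c_x\in V$ with $|c_x|\le C(\rho/s)^{1/4}N^x(\nabla u,s)$ and
$$|\langle\nabla u\rangle^x_r-\Phi^x(r,\rho)c_x|\le C(r/s)^{1/2}N^x(\nabla u,s),\qquad r\le s.$$
The functions $x\mapsto\langle\nabla u\rangle_r^x$ are continuous and converge almost everywhere to $\nabla u$. This proves both "if" statements.

Conversely, fix $B_{3\delta}(x_0)\subset\Omega$ with $4\delta\le\rho$. Suppose all solutions are locally Lipschitz. By the closed graph theorem,
$$\|\nabla u\|_{L^\infty(B_\delta(x_0))}\le K\|\nabla u\|_{L^2(B_{2\delta}(x_0))}$$
for all solutions in $B_{2\delta}(x_0)$. Consider all $F\in\mathcal H^x$ with $x\in B_{\delta/2}(x_0)$ and $|\langle F\rangle^x_\rho|\le1$. They are gradients of solutions of (1.1) in $B_{3\delta}(x_0)$, and they are bounded in $L^2$ there. By Rellich's theorem and Caccioppoli's inequality, this family is precompact in $L^2(B_{2\delta}(x_0))$, and hence in $L^\infty(B_\delta(x_0))$.

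The family is therefore uniformly bounded on $B_\delta(x_0)$. If all solutions are $C^1$, it is also equicontinuous there. Both conclusions follow from $\Phi^x(r,\rho)\langle F\rangle^x_\rho=\langle F\rangle^x_r$. ∎

**Proof of Theorem 3.** Put $\varepsilon_1=\min(\varepsilon_0/2,\,1/(2C_1))$. Extending $A|_{B_\rho}$ by $A(0)$ gives a localization. The series converges geometrically by (3.2) with $b'=0$, and $R=R_\infty$ by (4.3). Apply Proposition 5.1. ∎

For finite $k$ we need a standard perturbation lemma; compare [MM1, Proposition 4].

**Lemma 5.2.** Let $X$ and $Y$ be the propagators of $r\xi'=U\xi$ and $r\xi'=\tilde U\xi$ on $(0,\rho]$, with $U,\tilde U$ bounded. Assume $\eta(s)=\int_0^s|U-\tilde U|\,dr/r$ is finite.

If $|X(r,s)|\le Kh(r)/h(s)$ for $r\le s$, then $|Y(r,s)|\le Ke^{K\eta(\rho)}h(r)/h(s)$ for $r\le s$. If this holds with $h=1$, and $X(r,\rho)$ converges (or tends to zero) as $r\to0$, then so does $Y(r,\rho)$.

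These statements are uniform in a parameter if the bounds and the convergence $\eta(s)\to0$ are uniform.

*Proof.* Variation of constants gives
$$Y(r,s)=X(r,s)+\int_r^sX(r,\sigma)(U-\tilde U)(\sigma)Y(\sigma,s)\frac{d\sigma}\sigma .$$
Gronwall's inequality for $|Y(r,s)|h(s)/h(r)$ proves the first claim. For $h=1$, the formula then gives $|Y(r,s)-X(r,s)|\le C\eta(s)$. Thus, for $r\le s$,
$$|Y(r,\rho)-X(r,\rho)X(\rho,s)Y(s,\rho)|\le C\eta(s).$$
Let first $r\to0$ and then $s\to0$. ∎

**Proof of Theorem 1.** Put $p=k+1$ and $d(\delta)=\int_0^\delta(|A-\bar A(r)|^p)_r\,dr/r$. We have
$$|(A)_r-\bar A(r)|^p+o_p(A,r)^p\le C(|A-\bar A(r)|^p)_r .$$
Also $o_p(A,r)\le Co_p(A,\sigma)$ for $r\le\sigma\le2r$. Hence $o_p(A,r)^p\le Cd(2r)\to0$, and a localization $A'$ of some radius $\rho\le1$ exists.

By Lemma 3.1,
$$\|b_r\|_p^p\le C|(A)_r-\bar A(r)|^p+C\int_1^\infty o_p(A,rs)^p\frac{ds}{s^2}.$$
Integrating and using Fubini's theorem, we get for $\delta\le1$
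$$\int_0^\delta\|b_r\|_p^p\frac{dr}r\le Cd(\delta)+C\int_0^\infty o_p(A,\sigma)^p\min\Big(1,\frac\delta\sigma\Big)\frac{d\sigma}\sigma\le Cd(\sqrt\delta)+C\sqrt\delta .\tag{5.1}$$

For $r\le\rho$, the function $A'(r\,\cdot)-\bar A(r)$ differs from $b_r$ only on $\{|y|\ge\rho/r\}$. This set has $\mu$-measure at most $Cr/\rho$. So (4.2) and (3.2) give
$$|R(r)-R_k(r)|\le C\|b_r\|_p^p+C(r/\rho)^{1/4}.\tag{5.2}$$
By (5.1), $R-R_k\in L^1((0,\rho),dr/r)$. Apply Lemma 5.2 in both directions, and then Proposition 5.1(a),(b). This proves the theorem with $(0,\rho]$ in place of $(0,1]$.

The interval $[\rho,1]$ affects only the constants. Indeed, $R_k$ is bounded, $h$ and $1/h$ are bounded on $[\rho,1]$, $\kappa(r,s)\le(s/r)^{n/2}$, and $\kappa(r,s)\le\kappa(r,\rho)\kappa(\rho,s)$ for $r\le\rho\le s$. ∎

**Proof of Theorem 2.** In the preceding proof, $\rho$ can be chosen independently of $x\in\Omega$, and (5.1) and (5.2) are uniform in $x$. So (ii) is equivalent to the boundedness of $\kappa^x(r,s)$ for $r\le s\le1$, locally uniformly in $x$.

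Condition (i) implies this bound, by the properties of $\kappa$ just listed. Conversely, suppose $\kappa^z\le K$ for $z$ in a compact neighbourhood of $E$. For $x\in E$, small $s$ and almost every $z\in B_{s/2}(x)$,
$$|\nabla u(z)|\le KN^z(\nabla u,s/2)\le2^{n/2}KN^x(\nabla u,s).$$
This is (i). The last assertion follows from Proposition 5.1(c) and the uniform form of Lemma 5.2. ∎

**Proof of Corollary 4.** The gradient bound, applied to $u-(u)_s$, implies $\sup\kappa<\infty$ by Poincaré's inequality. Theorem 1(a) then gives uniform stability.

Conversely, assume uniform stability. For $0<|x|<s/2$, the scaled Schauder estimate in $B_{|x|/2}(x)$ gives
$$|\nabla u(x)|+|x|^{1/2}[\nabla u]_{C^{1/2}(B_{|x|/4}(x))}\le CN(\nabla u,3|x|/2).$$
By Theorem 1(a) and Caccioppoli's inequality, the right side is at most $CN(\nabla u,3s/4)\le Cs^{-1}N(u,s)$.

The same estimate shows that the fields $\nabla u(r\,\cdot)$, for small $r$, are equicontinuous on $\{1\le|y|\le2\}$. So $N(\nabla u-\xi,r)\to0$ if and only if $\nabla u(x)\to\xi$ as $x\to0$. Apply Theorem 1(b). ∎

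## 6. The first-order system is that of Maz'ya and McOwen

Let $m=1$ and $\bar A=I$. Since $\varphi$ is radial, $y\varphi=\nabla\phi$ for some $\phi\in C_c^\infty(B_1)$, and $\psi=-\Delta\phi$. Hence $\int\psi\,Tf=\int(\nabla^2\phi)f$, where
$$\nabla^2\phi=\varphi\,(I-n\theta\theta^T)-\psi\,\theta\theta^T .$$
By (2.1) and (2.2),
$$R_1(r)=\int\varphi(y)P(r|y|)\,dy-r\partial_r\langle\theta\theta^T(A-I)\rangle_r=P(r)+rQ'(r),\tag{6.1}$$
where
$$Q(r)=-\langle\theta\theta^T(A-I)\rangle_r-\int\varphi(y)\int_{r|y|}^rP(\sigma)\frac{d\sigma}\sigma\,dy .$$
We have $|P(r)|\le C\int_{S^{n-1}}|A(r\theta)-I|\,d\theta$. By Fubini's theorem, $|Q(r)|+|R_1(r)|\le C(|A-I|)_r$.

Suppose $\int_{B_1}|A-I|^2|x|^{-n}dx<\infty$. Then $P,Q,R_1\in L^2((0,1),dr/r)$ and $Q(r)\to0$. For small $r$, the substitution $\xi=(I+Q)\zeta$ turns $r\xi'=R_1\xi$ into
$$r\zeta'=\big[P+(I+Q)^{-1}(R_1Q-QP)\big]\zeta .$$
The second term is in $L^1(dr/r)$. By Lemma 5.2, Theorem 1 and Corollary 4 with $k=1$ remain true with $P$ in place of $R_1$.

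## 7. Proof of Theorem 5

Take $\lambda=1/2$ and $\Lambda=2$. For bounded $g:\mathbb R\to\mathbb R$, put
$$A_g(x)=I+g(-\log|x|)\,(I-\theta\theta^T).$$
At $r=e^{-t}$, the matrix $M_j(A_g(r\,\cdot)-I)$ commutes with $O(n)$. It therefore equals $\nu_j[g](t)I$ for a scalar $\nu_j[g](t)$. The map $\nu_j$ is a homogeneous polynomial of degree $j$ in $g$, and it commutes with translations in $t$.

For $l\in\{k,\infty\}$ and $\|g\|_\infty\le\varepsilon_1$, put $q_l[g]=\sum_{j=1}^l\nu_j[g]$. By (3.2), if also $\|\tilde g\|_\infty\le\varepsilon_1$, then
$$|q_l[g](t)-q_l[\tilde g](t)|\le C\big\|(g-\tilde g)(t-\log|\cdot|)\big\|_4 .\tag{7.1}$$

**Step 1: constant profiles.** For a small constant $g\equiv c$, the function $u=|x|^{\alpha-1}x_1$ is a solution, where $\alpha$ is the positive root of $\alpha(\alpha+n-2)=(n-1)(1+c)$. Its gradient lies in $L^2(\mu)$. Moreover $\langle\nabla u\rangle_r=r^{\alpha-1}\langle\nabla u\rangle_1$, and this vector is nonzero by (4.1). So (4.3) gives
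$$\sum_{j\ge1}\nu_j[1]\,c^j=\alpha-1=\frac n2\Big(\sqrt{1+4(n-1)c/n^2}-1\Big).$$
Hence $\alpha_j:=\nu_j[1]$ is nonzero and has sign $(-1)^{j-1}$.

**Step 2: a periodic profile.** Choose a smooth $1$-periodic function $\gamma_0$ with $|\gamma_0|\le1$, mean zero, and $\alpha_{k+1}\int_0^1\gamma_0^{k+1}<0$. If $k+1$ is even, the last condition holds for any nonzero $\gamma_0$. If $k+1\ge3$ is odd, take a narrow negative bump minus its mean.

Put $\gamma(t)=\gamma_0(t/L)$, and let a bar denote the mean over a period. By (3.2), and because $\log|y|\in L^4(\mu)$,
$$|\nu_{k+1}[\gamma](t)-\alpha_{k+1}\gamma(t)^{k+1}|\le C/L .$$
Fix $L$ so large that $\overline{\nu_{k+1}[\gamma]}<0$. By linearity and translation invariance, $\overline{\nu_1[\gamma]}=\alpha_1\bar\gamma=0$.

**Step 3: cancelling the first $k$ orders.** The polynomial $(\varepsilon,\delta)\mapsto\overline{q_k[\varepsilon\gamma+\delta]}$ vanishes at the origin and has linear part $\alpha_1\delta$. The implicit function theorem gives a smooth curve $\delta(\varepsilon)=O(\varepsilon^2)$ on which it vanishes. Put $g_\varepsilon=\varepsilon\gamma+\delta(\varepsilon)$. For $0\le\varepsilon\le\varepsilon_2$, with $\varepsilon_2\le\varepsilon_1/2$ small enough,
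$$\overline{q_k[g_\varepsilon]}=0,\qquad\overline{q_\infty[g_\varepsilon]}=\varepsilon^{k+1}\,\overline{\nu_{k+1}[\gamma]}+O(\varepsilon^{k+2})\le-c\,\varepsilon^{k+1}.\tag{7.2}$$
We may also assume $\|g_\varepsilon-g_{\varepsilon'}\|_\infty\le2|\varepsilon-\varepsilon'|$ in this range.

**Step 4: letting the amplitude decay.** Extend $\omega$ by $\omega(1)$ for $r>1$. Choose a probability density $\chi\in C_c^\infty(0,1)$, and put
$$\varepsilon(t)=\varepsilon_2\int_0^1\omega(e^{-t-s})\chi(s)\,ds .$$
This function is smooth and nonincreasing, and its derivative is bounded. It satisfies $2\varepsilon(t)\le\omega(e^{-t})$ and $\sum_{i\ge0}\varepsilon(iL)^{k+1}=\infty$.

Let $g(t)=g_{\varepsilon(t)}(t)$ for $t>0$, and $g(t)=0$ for $t\le0$. Then $A=A_g$ satisfies the stated pointwise bounds.

Write $[t]=L\lfloor t/L\rfloor$. For $t>0$ and $|s|\le i$,
$$|g(t+s)-g_{\varepsilon([t])}(t+s)|\le2\big(\varepsilon(t-L-i)-\varepsilon(t+i)\big)+1_{\{s\le-t\}} .$$
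Since $\mu\{y:|\log|y||\ge a\}\le Ce^{-a}$ for $a\ge0$, (7.1) gives
$$|q_l[g](t)-q_l[g_{\varepsilon([t])}](t)|\le C\sum_{i\ge1}e^{-i/4}\big(\varepsilon(t-L-i)-\varepsilon(t+i)\big)+Ce^{-t/4}.\tag{7.3}$$
The right side is integrable on $(0,\infty)$, because the $i$-th bracket has integral at most $(L+2i)\varepsilon_2$.

The function $q_l[g_{\varepsilon([t])}](t)$ tends to zero, and its integral over $[iL,(i+1)L]$ is $L\,\overline{q_l[g_{\varepsilon(iL)}]}$. By (7.2), as $t\to\infty$,
$$\int_0^tq_k[g]\ \text{ has a finite limit},\qquad\int_0^tq_\infty[g]\to-\infty .$$
Now $\Psi_l(e^{-t},1)=\exp\big(-\int_0^tq_l[g]\big)I$. So (2.3) is uniformly stable and $\Psi_k(r,1)$ converges, while $\Psi_\infty(r,1)$ is unbounded. By Theorem 3 with $\rho=1$, some solution is not Lipschitz at $0$.

For $k=1$, all matrices in (6.1) are scalar and $Q(r)\to0$. Hence $\int_r^1P\,d\sigma/\sigma$ also converges, which proves the last assertion. ∎

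**An example decided at second order.** In polar coordinates in the plane, let
$$A=(1+\varepsilon(r)\cos\ell\vartheta)\,I ,$$
where $\ell\ge3$ is an integer and $\varepsilon$ is small and nondecreasing, with $\varepsilon(0+)=0$. Here $P\equiv0$. By dihedral symmetry, all the $M_j$ are scalar.

For constant $\varepsilon$, the argument of Step 1 gives $\sum_jM_j=(\alpha-1)I$, where $r^\alpha\Theta(\vartheta)$ is a solution with $\alpha$ near $1$. Thus $-(a\Theta')'=\alpha^2a\Theta$ with $a=1+\varepsilon\cos\ell\vartheta$. On the Fourier modes congruent to $1$ modulo $\ell$, the unperturbed eigenvalue $1$ is simple, so $\alpha$ and $\Theta$ are analytic in $\varepsilon$. Normalize $\hat\Theta(1)=1$. Comparing Fourier coefficients gives
$$\hat\Theta(1\pm\ell)=-\frac{\varepsilon}{2(2\pm\ell)}+O(\varepsilon^2),\qquad\alpha=1-\frac{\ell^2\varepsilon^2}{4(\ell^2-4)}+O(\varepsilon^3).$$
As in (7.3), freezing $\varepsilon$ at $\varepsilon(r)$ changes $R_\infty(r)$ by a function in $L^1(dr/r)$. By Theorem 3, all solutions are Lipschitz at $0$ if and only if $\int_0^1\varepsilon(r)^2dr/r<\infty$.

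## 8. Gilbarg–Serrin equations

**Proof of Theorem 6.** Put $a=1+g$ and $t=-\log r$, and let a dot denote $d/dt$. The equation is
$$\partial_r(r^{n-1}a\,u_r)+r^{n-3}\Delta_\theta u=0 .\tag{8.1}$$

*The first spherical mode.* Let $H(y)=(1-y)(1-(n-1)y)$. This function decreases from $\infty$ to $0$ on $(-\infty,\frac1{n-1}]$. Choose $y_-\le0\le y_+<\frac1{n-1}$ with $H(y_-)=1/\lambda$ and $H(y_+)=1/\Lambda$. The interval $[y_-,y_+]$ is invariant backward in time for the equation
$$\dot y=\frac1a-H(y).$$
Solve backward from $y(t_0)=0$ and let $t_0\to\infty$. The Arzelà–Ascoli theorem gives a solution $y:[0,\infty)\to[y_-,y_+]$. Put
$$W=r\exp\Big((n-1)\int_0^ty\Big),\qquad Z=(1-y)W>0 .$$
Then $raZ'=W$ and $rW'=(n-1)Z-(n-2)W$, so $Z(r)\theta_1$ solves (8.1) away from $0$. Both $Z$ and $W$ are $O(r^\beta)$ with $\beta=1-(n-1)y_+>0$. Hence $Z\theta_1\in H^1(B_1)$. It is a solution in $B_1$ because a point has zero capacity.

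By convexity of $-\log$, and since $-\log H(y)\ge ny$,
$$\frac g{1+g}=1-H(y)-\dot y\le ny-\dot y,\qquad\log(1+g)=-\log\big(H(y)+\dot y\big)\ge ny-\frac{\dot y}{H(y)} .$$
The terms $\dot y$ and $\dot y/H(y)$ have bounded primitives. Integrating gives
$$c\exp\Big(\frac{n-1}n\int_r^1\frac g{1+g}\frac{d\sigma}\sigma\Big)\le\frac{Z(r)}r\le C\exp\Big(\frac{n-1}n\int_r^1\log(1+g)\frac{d\sigma}\sigma\Big).\tag{8.2}$$
The lower bound proves (b).

*Proof of (a).* We use the comparison principle [MM2, Lemma 1]. It states that, with $Z$ the positive finite-energy first mode, every solution of (8.1) in $B_1$ satisfies
$$\|u(r\,\cdot)-u(0)\|_{L^2(S^{n-1})}\le\frac{Z(r)}{Z(1)}\,\|u-u(0)\|_{L^2(S^{n-1})},\qquad 0<r<1.\tag{8.3}$$

We also need a gradient bound on annuli that requires no regularity of $g$. Let $v$ solve an equation of the form (8.1) in $\{1/2<|x|<2\}$, with $L^2$ norm $1$. The equation is rotation invariant. By difference quotients and Caccioppoli's inequality, the fields $X_{ij}=x_i\partial_j-x_j\partial_i$ therefore map local solutions to local solutions. Moser's local bound shows that $v$, $\nabla_\theta v$ and $\Delta_\theta v=\sum_{i<j}X_{ij}^2v$ are bounded by $C$ on $\{3/4<|x|<3/2\}$.

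By (8.1), the oscillation of $r^{n-1}av_r$ along almost every ray in this smaller annulus is at most $C$. Its integral against the positive weight $r^{1-n}/a$ is $\int v_r\,dr$, which is also bounded. Hence $|v_r|\le C$ there.

The same argument works on any annulus, so solutions are locally Lipschitz away from $0$. Rescale the estimate, apply it to $u-u(0)$, and use (8.3). Since $Z$ has comparable values at comparable radii,
$$|\nabla u(x)|\le C_u\,Z(|x|)/|x|\qquad\text{for a.e. }|x|<1/2 .$$
Part (a) now follows from (8.2) and the inequality $\log(1+g)\le g-cg^2$.

*Proof of (c).* Here (2.4) holds with $k=1$ and $\bar A=I$, and $P=-\frac{n-1}n\,g\,I$. Localize with the constant $(A)_\rho$, which is a multiple of $I$. By $O(n)$ symmetry, the matrices $R$, $R_1$ and $Q$ are scalar. By (5.1), (5.2) and (6.1),
$$\Phi(r,\rho)=(c+o(1))\exp\Big(\frac{n-1}nJ(r)\Big)I,\qquad c>0 .$$
Apply Proposition 5.1(b). ∎

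**Uniform stability does not imply $C^1$.** Let $g(e^{-t})=t^{-1}\cos(\log t)$ for $t\ge2$, extended smoothly with $|g|\le1/2$. Then $g$ is square-Dini continuous at $0$, and $|rg'(r)|\le C$. For $t\ge2$ we have $J(e^{-t})=\sin(\log t)+\text{const}$. Since $J$ is bounded, $r\xi'=P\xi$ is uniformly stable, so all hypotheses of [MM2, Theorem 2] hold. But $J$ has no limit. By Theorem 6(c), some solution is not differentiable at $0$. Thus the convergence condition in Corollary 4 cannot be omitted.
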